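# Instantons in $\phi^4$ Theories: All-Order Transseries, Uniform Convergence and Irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the instanton of the massive $\phi^4$ theory in two and three dimensions. Every exponential order of its large-distance transseries is obtained as a finite sum of iterated integrals with explicit integer coefficients. The sum over these orders and the Taylor series at the origin are both shown to converge, on overlapping intervals. We obtain an $M$-term representation whose relative error is below $6\times2^{-M}$ on the whole half-line, for every $M$. Finally, we prove that the instanton itself is not a finite combination of elementary functions, quadratures, solutions of linear or first-order differential equations, and Painlevé transcendents.

## I. Orientation

Large orders of perturbation theory in the $O(N)$-symmetric $\phi^4$ model are controlled by a radial saddle point of the action, the instanton $\xi(r)$. In dimension $D=1$ it equals $\sqrt2/\cosh r$. For $D=2$ and $D=3$, Giorgini, Jentschura, Malatesta, Rizzo and Zinn-Justin [1] combine a transseries at large $r$ with a power series at small $r$. They resum both numerically and report a uniform relative accuracy of $10^{-22}$. Their compact formulas stop at order $e^{-3r}$ for $D=3$ and at order $e^{-r}$ for $D=2$, and they pose the higher orders as an open problem. They also suggest that $\xi$ has no closed form.

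Here we obtain three results.

1. Equation (13) gives every order of the transseries in both dimensions, which solves that open problem.
2. Equation (33) is a uniform error bound that decreases geometrically with the number of terms. Its derivation shows that the Taylor series, described in Ref. [1] as factorially divergent, has a positive radius of convergence.
3. Section V proves that $\xi$ has no closed form, even if Painlevé transcendents are admitted.

The closest rigorous work is that of Costin, Huang and Schlag [2], for $D=3$. It contains the order $e^{-3r}$, a relative error bound of $3.2\times10^{-6}$ for $r\ge5/2$, and a piecewise rational approximation of fixed accuracy for smaller $r$. The general theory of transseries (see Ref. [3]) gives Borel summability and convergence at sufficiently large argument, whereas we need convergence down to the Taylor disc. Failures of the Painlevé test have been noted for related radial equations [4,5]. Such a failure does not by itself exclude a closed form for one particular solution.

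Section II fixes the notation. The transseries is evaluated in Sec. III, and the error bounds are derived in Sec. IV. Closed forms are treated in Sec. V, and open problems in Sec. VI.

## II. Fundamentals

### A. Instanton Equation

With $k=D-1$, the instanton solves

$$\xi''+\frac kr\,\xi'-\xi+\xi^3=0. \tag{1}$$

We use the following solutions of the linear part:

$$\mathcal K=\frac{e^{-r}}{r},\quad \mathcal I=\frac{e^{r}}{2r}\quad(D=3),\qquad \mathcal K=\sqrt{\tfrac2\pi}\,K_0(r),\quad \mathcal I=\sqrt{\tfrac\pi2}\,I_0(r)\quad(D=2). \tag{2}$$

In both cases $r^k(\mathcal K\mathcal I'-\mathcal K'\mathcal I)=1$.

We rely on the following known facts [6–8]. Equation (1) has a unique positive solution that is regular at the origin and vanishes at infinity. It satisfies $\xi'<0$ for $r>0$, its derivatives decay exponentially, and $\xi/\mathcal K$ has a positive limit. The operator $-\nabla^2+1-3\xi^2$ has no radial zero mode. We write

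$$F=\xi(0),\qquad C=\lim_{r\to\infty}\xi/\mathcal K. \tag{3}$$

The virial relation $(4-D)\int d^Dx\,\xi^4=4\int d^Dx\,\xi^2$ (see Ref. [1]) implies

$$F^2>\frac{4}{4-D}. \tag{4}$$

The values reported in Ref. [1] begin with

$$F=4.337\ldots,\ \ C=2.712\ldots\ \ (D=3),\qquad F=2.206\ldots,\ \ C=3.518\ldots\ \ (D=2). \tag{5}$$

These digits are our only numerical input. They enter only when we attach numbers to convergence radii and rates.

### B. Sectors of the Transseries

The transseries reads

$$\xi=\sum_{n\ge0}(-1)^nC^{2n+1}u_n(r),\qquad u_0=\mathcal K. \tag{6}$$

For $n\ge1$, the sector $u_n$ is defined by

$$(\nabla^2-1)\,u_n=\sum_{i+j+l=n-1}u_iu_ju_l,\qquad u_n=o(\mathcal K)\quad(r\to\infty). \tag{7}$$

It is unique, because no nonzero homogeneous solution is $o(\mathcal K)$. Appendix A shows that $u_n$ is the Borel sum of the divergent series of order $e^{-(2n+1)r}$ in Ref. [1].

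Put $u_n=\mathcal Kh_n$. Since $(\nabla^2-1)(\mathcal Kh)=(r^k\mathcal K^2h')'/(r^k\mathcal K)$, we have $h_0=1$ and

$$h_n=T\Big[\sum_{i+j+l=n-1}h_ih_jh_l\Big],\qquad T[f](r)=\int_r^\infty\frac{ds}{s^k\mathcal K(s)^2}\int_s^\infty dt\;t^k\mathcal K(t)^4f(t). \tag{8}$$

The operator $T$ preserves positivity and gains a factor $O(e^{-2r})$. Hence $h_n>0$ and $h_n=O(e^{-2nr})$. By the same uniqueness argument, $h=\xi/(C\mathcal K)$ satisfies

$$h=1-C^2\,T[h^3]. \tag{9}$$

## III. Transseries to All Orders

### A. Derivation of the General Formula

We use an expansion in iterated integrals of the Chen–Fliess type [9]. For $j=0,\dots,4$, define

$$\omega_j=r^k\mathcal K^{4-j}\mathcal I^{\,j},\qquad [j_1\ldots j_n]=\int_{r<s_1<\dots<s_n}\omega_{j_1}(s_1)\cdots\omega_{j_n}(s_n)\,d^ns. \tag{10}$$

Let $U=\sum\epsilon^nu_n$ be a formal series, so that $(\nabla^2-1)U=\epsilon U^3$. Variation of constants gives $U=X\mathcal K+Y\mathcal I$, with

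$$X=1+\epsilon\int_r^\infty s^k\,\mathcal I\,U^3\,ds,\qquad Y=-\epsilon\int_r^\infty s^k\,\mathcal K\,U^3\,ds. \tag{11}$$

Expanding $(X\mathcal K+Y\mathcal I)^3$, we find for integers $a,d\ge0$

$$-\frac{d}{dr}\big(X^aY^d\big)=\epsilon\sum_{j=0}^4\left[a\binom3{j-1}-d\binom3j\right]\omega_j\,X^{a+3-j}\,Y^{d+j-1}. \tag{12}$$

The bracket vanishes whenever an exponent on the right would be negative.

The coefficient of $\epsilon^0$ in $X^aY^d$ is $\delta_{d0}$. For $n\ge1$, the coefficient of $\epsilon^n$ is $O(e^{-2(n+d)r})$, so it is found by integrating Eq. (12) from $r$ to $\infty$. We start from $X$ or $Y$ and apply this rule $n$ times. After $m$ steps the monomial is $X^{2m+1-d_m}Y^{d_m}$, with $d_m=d_{m-1}+j_m-1$, and only $d_n=0$ contributes.

Accordingly, for a word $\mathbf j\in\{0,\dots,4\}^n$ set $d_m=\sum_{i>m}(1-j_i)$. Call the word admissible if all $d_m\ge0$ and $d_0\le1$. The result is

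$$\boxed{\;u_n=\sum_{\mathbf j\ \text{admissible}}W_{\mathbf j}\;\mathcal K^{1-d_0}\,\mathcal I^{\,d_0}\,[j_1\ldots j_n]\;} \tag{13}$$

with the integer weights

$$W_{\mathbf j}=\prod_{m=1}^n\left[(2m-1-d_{m-1})\binom3{j_m-1}-d_{m-1}\binom3{j_m}\right]. \tag{14}$$

All the integrals converge. Indeed, once the inner integrations are done, the integrand in $s_m$ is $O(e^{-\sigma_ms_m})$, where

$$\sigma_m=\sum_{i\ge m}(4-2j_i)=2(n-m+1+d_{m-1})>0 .$$

The first three cases are

$$\begin{aligned}
u_1&=\mathcal K\,[1]-\mathcal I\,[0],\\
u_2&=3\mathcal K\,\big([11]-[20]\big)-3\mathcal I\,\big([01]-[10]\big),\\
u_3&=3\mathcal K\,\big(5[111]-3[120]-5[201]+[210]+2[300]\big)\\
&\quad-3\mathcal I\,\big(5[011]-3[020]-5[101]+[110]+2[200]\big).
\end{aligned} \tag{15}$$

### B. Three-Dimensional Instanton

For $D=3$ we have $\omega_j=2^{-j}e^{(2j-4)r}/r^2$, so every sector consists of iterated exponential integrals. Define

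$$E_a(r)=\int_r^\infty e^{-as}\,\frac{ds}s,\qquad E_{a,b}(r)=\int_r^\infty e^{-as}E_b(s)\,\frac{ds}s .$$

Integration by parts reduces the first two sectors to

$$\begin{aligned}
r\,u_1&=2e^rE_4-e^{-r}E_2,\\
r\,u_2&=e^{-r}\big(6E_4+\tfrac32E_2^2\big)+e^r\big(6E_{2,4}-6E_{4,2}-9E_6\big).
\end{aligned} \tag{16}$$

The first line is the formula of Refs. [1,2]. The second is the order $e^{-5r}$.

Equation (13) also yields every coefficient of the expansion

$$u_n\sim\frac{e^{-(2n+1)r}}{8^n\,r^{2n+1}}\sum_{L\ge0}\frac{(-1)^Lc_{n,L}}{r^L}.$$

To each integration we apply

$$\int_r^\infty e^{-\sigma s}s^{-a}\,ds\sim e^{-\sigma r}\sum_{l\ge0}\frac{(-1)^l(a)_l}{\sigma^{l+1}r^{a+l}},$$

where $(a)_l$ is the rising factorial. Since $d_0+\sum_m j_m=n$, this gives

$$c_{n,L}=4^n\sum_{\mathbf j}W_{\mathbf j}\sum_{l_1+\dots+l_n=L}\ \prod_{m=1}^n\frac{\big(2(n-m+1)+l_{m+1}+\dots+l_n\big)_{l_m}}{\sigma_m^{\,l_m+1}}. \tag{17}$$

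For example, $c_{1,1}=3/2$, $c_{2,1}=19/6$, $c_{2,2}=151/18$ and $c_{3,1}=29/6$, in agreement with Eq. (25) of Ref. [1].

### C. Two-Dimensional Instanton

For $D=2$ we have $\omega_j=(2/\pi)^{2-j}\,r\,K_0^{4-j}I_0^{\,j}$. The lowest order left open in Ref. [1] is therefore

$$u_1=\Big(\frac2\pi\Big)^{3/2}\left[K_0(r)\int_r^\infty sK_0^3I_0\,ds-I_0(r)\int_r^\infty sK_0^4\,ds\right]. \tag{18}$$

The expansions of $K_0$ and $I_0$ give $u_1\sim\frac18e^{-3r}r^{-3/2}\big(1-\frac9{8r}+\dots\big)$, as in Eq. (34) of Ref. [1]. The orders $e^{-5r}$ and $e^{-7r}$ are given by Eq. (15).

## IV. Convergence and Error Bounds

### A. Large Argument

**Remainder.** We first show that the error is bounded by the first omitted term, in analogy with the alternating bounds for Mayer series [10]. Let $x=C^2$. For a function $f$ with formal series $\sum(-x)^nf_n$, set

$$R_M[f]=(-1)^M\Big(f-\sum_{n<M}(-x)^nf_n\Big).$$

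Direct multiplication, and Eqs. (8) and (9), give respectively

$$R_M[fg]=R_M[f]\,g+\sum_{i<M}x^if_i\,R_{M-i}[g],\qquad R_{M+1}[h]=x\,T\big[R_M[h^3]\big].$$

We have $R_0[h]=h>0$. If $R_0[h],\dots,R_M[h]$ are nonnegative, the first identity shows the same for $h^2$ and $h^3$. The second then gives $R_{M+1}[h]\ge0$. Since $R_M[h]+R_{M+1}[h]=x^Mh_M$, we conclude that

$$0\le R_M[h]\le C^{2M}h_M\qquad\text{for all }r>0,\ M\ge0. \tag{19}$$

**Size of the sectors.** Put $q=h_1=T[1]$. To compare $h_n$ with $q^n$, we introduce

$$\psi=-\frac{\mathcal K'}{\mathcal K}-\frac k{3r},\qquad \Phi=\psi'+\frac{k\psi}{3r}=\psi^2-1+\frac{k(3-2k)}{9r^2}. \tag{20}$$

The last equality follows from the linear equation for $\mathcal K$.

For $D=3$, we have $\psi=1+1/(3r)$ and $\Phi=(6r-1)/(9r^2)$. For $D=2$, we have $\Phi\sim1/(3r)$ at large $r$, while at any zero of $\Phi$,

$$\Phi'=-\frac{2\psi^2}{3r}-\frac2{9r^3}<0 .$$

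A largest zero would have $\Phi'\ge0$, so there is none. Thus $\Phi\ge0$ in both dimensions for $r\ge1/6$, which we assume in the rest of this subsection.

Next, let

$$z=-\frac{q'}{\mathcal K}=\frac1{r^k\mathcal K^3}\int_r^\infty s^k\mathcal K^4\,ds>0,\qquad z'=3\psi z-\mathcal K .$$

We claim that $4\psi z\le\mathcal K$. This is trivial where $\psi\le0$. If $\psi(r)>0$, then $\psi>0$ on $[r,\infty)$, because $(r^{k/3}\psi)'=r^{k/3}\Phi$. The claim then follows by integrating

$$-\Big(\frac{r^k\mathcal K^4}{4\psi}\Big)'=r^k\mathcal K^4\Big(1+\frac{\Phi}{4\psi^2}\Big)\ge r^k\mathcal K^4 .$$

Hence $z'\le-\mathcal K/4$, and $(2z^2-q)'=z(4z'+\mathcal K)\le0$. Both $z$ and $q$ vanish at infinity, so

$$q\le2z^2,\qquad\text{and}\qquad q\le\frac{\mathcal K^2}{8\psi^2}\quad\text{where }\psi>0. \tag{21}$$

The first inequality implies

$$\frac{\big(r^k\mathcal K^2(q^n)'\big)'}{r^k\mathcal K^4}=nq^{n-1}+n(n-1)q^{n-2}z^2\ \ge\ \frac{n(n+1)}2\,q^{n-1}.$$

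Two integrations give $q^n\ge\frac12n(n+1)\,T[q^{n-1}]$. The sum in Eq. (8) has exactly $n(n+1)/2$ terms. Induction therefore yields

$$0<h_n\le q^n,\qquad |h_n'|\le|(q^n)'|, \tag{22}$$

where the second bound uses only one integration.

The transseries thus converges to $\xi$ wherever $\theta(r)=C^2q(r)<1$. Equation (19) with $M=1$ gives $h\ge1-\theta$, and so

$$\left|\frac1\xi\sum_{n<M}(-1)^nC^{2n+1}u_n-1\right|\le\frac{\theta^M}{1-\theta}. \tag{23}$$

The function $\theta$ is decreasing. Equation (21) bounds it by

$$\theta\le\frac{C^2e^{-2r}}{8\,(r+\frac13)^2}\quad(D=3),\qquad \theta\le\frac{C^2e^{-2r}}{8\,\big(r-\frac1{9r}\big)}\quad(D=2,\ r>\tfrac13). \tag{24}$$

For $D=2$ we have used $\mathcal K^2\le e^{-2r}/r$ and $\Phi>0$.

### B. Small Argument

**Taylor series.** Write $\xi=\sum(-1)^nb_nr^{2n}$, with $b_0=F$. Equation (1) gives

$$2(n+1)(2n+D)\,b_{n+1}=\sum_{i+j+l=n}b_ib_jb_l-b_n. \tag{25}$$

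Choose any $p$ with

$$p\ge\max\Big\{\frac{F^2-1}{2D},\ \frac1{4-D}\Big\}. \tag{26}$$

Since $3F^2>1$, the right side of Eq. (25) increases with each of $b_1,\dots,b_n\ge0$. For $b_j=Fs^j$ it equals $Fs^n\Lambda_n$, where $\Lambda_n=\frac12(n+1)(n+2)F^2-1$. Equations (4) and (26) imply

$$\Lambda_n-2(n+1)(2n+D)\frac{F^2}8=\frac{(n+1)(4-D)F^2}4-1>0,$$

$$\Lambda_n-2(n+1)(2n+D)\,p\le n\Big[\frac{n+3}2-(n+1)(4-D)p\Big]\le0 .$$

By induction,

$$F\,(F^2/8)^n\le b_n\le F\,p^n. \tag{27}$$

The coefficients therefore behave geometrically, and the radius of convergence $r_{\rm T}$ lies between $p^{-1/2}$ and $\sqrt8/F$. With Eq. (5), we find $0.58<r_{\rm T}<0.66$ for $D=3$ and $1.01<r_{\rm T}<1.29$ for $D=2$. The divergence observed at $r=3$ in Ref. [1] occurs because that point lies outside the disc.

**Gaussian representation.** We next show that $\xi$ is a positive superposition of Gaussians. An analogous property of a quadratic Schrödinger system appears in Ref. [11].

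Let $f(x)=\xi(\sqrt x)$, $f_n=(-1)^nf^{(n)}$ and $\chi_n(r)=r^nf_n(r^2)$. Differentiating $4xf''+2Df'=f-f^3$ a total of $n\ge1$ times gives

$$\Big[-\frac{d^2}{dr^2}-\frac kr\frac d{dr}+\frac{n(n+k-1)}{r^2}+1-3\xi^2\Big]\chi_n=r^nS_n. \tag{28}$$

Here $S_1=0$, and $S_n$ is a polynomial in $f_0,\dots,f_{n-1}$ with nonnegative coefficients. The function $\chi_1=-\xi'/2>0$ is the translational zero mode.

Let $n\ge2$ and assume $f_0,\dots,f_{n-1}\ge0$. The Wronskian $\mathcal W=r^k(\chi_1\chi_n'-\chi_n\chi_1')$ vanishes at $0$ and at $\infty$, and

$$\mathcal W'=r^k\chi_1\Big[\frac{(n-1)(n+k)}{r^2}\,\chi_n-r^nS_n\Big].$$

On a maximal interval where $\chi_n<0$, we would have $\mathcal W'<0$. But $\mathcal W\le0$ at the left end of such an interval and $\mathcal W\ge0$ at the right end. This is impossible, so $f_n\ge0$ for all $n$.

By Bernstein's theorem, a function with this property is the Laplace transform of a positive measure $\mu$. Thus

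$$\xi(r)=\int_0^\infty e^{-tr^2}d\mu(t),\qquad\int t^n\,d\mu=n!\,b_n. \tag{29}$$

**Euler transformation.** We now pass to $w=pr^2/(1+pr^2)$, a type of variable used for Lane–Emden series in Ref. [12]. The Laguerre polynomials satisfy [13]

$$e^{-tr^2}=(1-w)\sum_{n\ge0}L_n(t/p)\,w^n,\qquad |L_n(\tau)|\le e^{\tau/2}\quad(\tau\ge0).$$

Equation (27) gives $\int e^{t/(2p)}d\mu=\sum b_n(2p)^{-n}\le2F$. We may therefore integrate term by term and obtain

$$\xi=(1-w)\sum_{n\ge0}e_nw^n,\qquad e_n=\sum_{j=0}^n\binom nj\frac{(-1)^jb_j}{p^j},\qquad|e_n|\le2F. \tag{30}$$

This series converges for every $r\ge0$. Jensen's inequality in Eq. (29) gives $\xi\ge Fe^{-b_1r^2/F}\ge Fe^{-pr^2}$. Hence

$$\left|\frac{1-w}{\xi}\sum_{n<M}e_nw^n-1\right|\le2e^{pr^2}w^M. \tag{31}$$

### C. Summary of the Uniform Representation

Choose a transition point $r_*\ge1/6$ with $\theta(r_*)<1$, and define

$$\xi_M(r)=\begin{cases}(1-w)\displaystyle\sum_{n<M}e_nw^n,&r\le r_*,\\[2ex] \displaystyle\sum_{n<M}(-1)^nC^{2n+1}u_n(r),&r>r_*.\end{cases} \tag{32}$$

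By Eqs. (23) and (31), the relative error tends to zero geometrically in $M$, uniformly in $r$. This conclusion uses no numerical input.

The values (5) allow $p=3$ for $D=3$ and $p=1$ for $D=2$. Equations (24) and (27) then guarantee the following ranges.

| | Taylor series converges | Transseries converges | $\theta<1/2$ |
|---|---|---|---|
| $D=3$ | $r\le0.58$ | $r\ge0.35$ | $r\ge1/2$ |
| $D=2$ | $r\le1.01$ | $r\ge2/3$ | $r\ge1$ |

Take $r_*=p^{-1/2}$. The bound (31) is at most $2e\cdot2^{-M}$ for $r\le r_*$, and the bound (23) is at most $2\cdot2^{-M}$ for $r>r_*$. In both dimensions, therefore,

$$\boxed{\;\sup_{r\ge0}\left|\frac{\xi_M(r)}{\xi(r)}-1\right|<6\times2^{-M}\qquad(M\ge1).\;} \tag{33}$$

The accuracy $10^{-22}$ is guaranteed at $M=76$, and each further term halves the bound.

### D. Matching Conditions

The same series determine the constants $F$ and $C$. Take $r_0=1/2$ for $D=3$ and $r_0=3/4$ for $D=2$. Then $pr_0^2\le3/4$ and $\theta(r_0)<0.6$.

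For real trial values $(\tilde F,\tilde C)$ near $(F,C)$, the bounds (22) and (27) show that the Taylor series and the transseries still converge near $r_0$ to solutions of Eq. (1). Let $\Psi(\tilde F,\tilde C)\in\mathbb R^2$ be the difference of their values and slopes at $r_0$. Truncating both series after $M$ terms changes $\Psi$ by a polynomial error $\Delta_M$ in the approximants, that is, gives a polynomial map $\Psi+\Delta_M$, with $\Delta_M=O\big(M(3/4)^M\big)$ uniformly.

Up to sign, the Jacobian of $\Psi$ at $(F,C)$ is the Wronskian of the regular and the decaying solutions of the linearized equation. It is nonzero because there is no radial zero mode. For large $M$, Brouwer's theorem applies to $\Psi^{-1}\circ(-\Delta_M)$ on a small closed ball about $(F,C)$. The two truncated matching equations therefore have a root in this ball, and every such root equals $(F,C)+O\big(M(3/4)^M\big)$.

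## V. Instantons and Closed Forms

### A. Class of Functions

We extend the setting used by Nishioka and Umemura for the first Painlevé equation [14]. Consider functions meromorphic near an interval of the positive axis, which may be arbitrarily short. Such a function has *closed form* if it belongs to the last field of a finite tower

$$\mathbb C(r)=\mathbb K_0\subset\mathbb K_1\subset\dots\subset\mathbb K_s .$$

Each $\mathbb K_{i+1}$ is generated over $\mathbb K_i$ by one function $y$ and its derivatives, in one of two ways.

**(a)** The pair $y,y'$ satisfies a nonzero polynomial equation over $\mathbb K_i$.

**(b)** The function solves $y^{(m)}=G(y,\dots,y^{(m-1)})$, where $G$ is rational over $\mathbb K_i$ and the equation has the Painlevé property. By this we mean that every point of the interval, outside a discrete set, is the center of a disc to which all solutions of regular Cauchy problems at that point extend meromorphically.

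Type (a) includes algebraic functions, exponentials, quadratures, elliptic functions and the Lambert function. Type (b) includes linear equations of any order and the six Painlevé equations. The argument of any of these functions may be a previously constructed function. Each $\mathbb K_i$ is finitely generated as a field over $\mathbb C$.

By Eq. (13), every sector $u_n$ has closed form. We now show that their sum does not.

### B. An Obstruction at Infinite Field

The substitution $\xi=i\sqrt2\,v$ turns Eq. (1) into

$$v''+\frac kr\,v'=v+2v^3. \tag{34}$$

Set $P=v^2+c_1v+c_0+c_{-1}/v$, where

$$c_1=-\frac k{3r},\qquad c_0=\frac12+\frac{k(2k-3)}{18r^2},\qquad c_{-1}=-\frac k{3r}-\frac{k(2k-3)(k-3)}{27r^3}.$$

These coefficients cancel all nonnegative powers of $v$ in $\partial_rP+P\,\partial_vP+(k/r)P-v-2v^3$. For any solution of Eq. (34), the difference $\delta=v'-P$ therefore obeys

$$\delta'+\Big(2v+\frac{2k}{3r}-\frac{c_{-1}}{v^2}\Big)\delta=\frac{\Omega(r)}v+\frac{c_0c_{-1}}{v^2}+\frac{c_{-1}^2}{v^3}, \tag{35}$$

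where

$$\Omega=-c_{-1}'-\frac kr\,c_{-1}=\frac{k(k-1)}{3r^2}+\frac{k(2k-3)(k-3)^2}{27r^4}. \tag{36}$$

The function $\Omega$ vanishes identically only for $k=0$, that is, for $D=1$.

We exploit Eq. (35) by means of Puiseux series, adapting a technique used for autonomous equations in Ref. [15]. Let $\mathbb F\supseteq\mathbb C$ be an algebraically closed field with a derivation $\partial$ that vanishes on $\mathbb C$. Let $\mathbb P$ be the field of Puiseux series over $\mathbb F$ in descending powers of an indeterminate $v$, and let $\deg$ denote the leading exponent. Any choice of $v'\in\mathbb P$ defines a derivation $f'=\partial f+v'\,df/dv$, in which $\partial$ acts on the coefficients.

**Lemma.** *If $r\in\mathbb P$ satisfies $r'=1$ and $\deg r=\deg\Omega(r)=0$, then Eq. (34) cannot hold in $\mathbb P$.*

Suppose that it holds. If $v'=0$ or $\deg v'\le1$, the left side has degree at most one, which is impossible. So $v'=cv^\alpha+\dots$ with $\alpha>1$, and the leading terms give $\alpha c^2v^{2\alpha-1}=2v^3$. Thus $\alpha=2$ and $c=\pm1$. Replacing $v$ by $-v$ if necessary, we take $c=1$.

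The right side of Eq. (35) has degree exactly $-1$, so $\delta\ne0$. If $\delta=\kappa v^\gamma+\dots$, the left side is $(\gamma+2)\kappa v^{\gamma+1}$ plus lower terms. For $\gamma\ne-2$, its degree is $\gamma+1\ne-1$. For $\gamma=-2$, its degree is less than $-1$. This contradiction proves the lemma.

### C. Descent through the Tower

Let $D\ne1$ be real, and let $v$ solve Eq. (34). We show that if $v$ is algebraic over $\mathbb K_{i+1}$, it is algebraic over $\mathbb K=\mathbb K_i$. Assume instead that $v$ is transcendental over $\mathbb K$.

If $v'$ were algebraic over $\mathbb K(v)$, Puiseux's theorem would embed $\mathbb K(v,v')$ in $\mathbb P$, with $\mathbb F=\overline{\mathbb K}$. The derivation of $\mathbb P$ agrees with $d/dr$ on $\mathbb K(v)$, and hence on this algebraic extension. That contradicts the lemma. So $v$ and $v'$ are algebraically independent over $\mathbb K$. Both are algebraic over $\mathbb K_{i+1}$, which excludes a step of type (a), since such a step has transcendence degree at most one.

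For a step of type (b), we transfer the algebraic relation for $v$ to a solution that blows up.

**Choice of rings.** Choose a finitely generated $\mathbb C$-algebra $\mathcal A_0$ with fraction field $\mathbb K$ that contains $r$, $1/r$ and the coefficients of $G$. After inverting a common denominator of the derivatives of its generators, it is closed under $d/dr$. Let $Q$ be the monic minimal polynomial of $v$ over $\mathbb K_{i+1}$. Define

$$\mathcal A=\mathcal A_0[y,\dots,y^{(m-1)},1/g],\qquad\mathcal B=\mathcal A[v,v'],$$

where $g\neq0$ is the product of the denominator of $G$ and the denominators of the coefficients of $Q$. Both rings are closed under $d/dr$.

The domain $\mathcal B$ is finitely generated over the polynomial ring $\mathcal A_0[v,v']$. Proposition 5.23 of Ref. [16] then provides a nonzero $H\in\mathcal A_0[v,v']$ such that every homomorphism $\mathcal A_0[v,v']\to\mathbb C$ not annihilating $H$ extends to $\mathcal B$.

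Pick a point $r_0$ of the interval at which $H(r_0;\cdot,\cdot)\not\equiv0$, and a small disc $\mathcal U$ about it. We can arrange that the Painlevé property holds on $\mathcal U$, that all elements of $\mathcal A_0$ are holomorphic there, and that $\Omega$ has no zero there.

**Change of initial data.** If $H(r_0;v_0,v_1)\ne0$, evaluation at $(r_0,v_0,v_1)$ extends to a homomorphism $\varphi:\mathcal B\to\mathbb C$. The Taylor map

$$\tau(f)=\sum_{n\ge0}\varphi\big(f^{(n)}\big)\frac{(r-r_0)^n}{n!}$$

is a ring homomorphism that commutes with $d/dr$. On $\mathcal A_0$ it is the ordinary Taylor expansion.

Since $g$ is a unit, $\varphi(g)\neq0$, and $\tau(y)$ solves a regular Cauchy problem for the equation in (b). It therefore converges and extends meromorphically to $\mathcal U$. The same then holds for every element of $\tau(\mathcal A)$. Consequently $\tilde v=\tau(v)$, the solution of Eq. (34) with initial data $(v_0,v_1)$, is a root of the monic polynomial $\tau(Q)$, whose coefficients are meromorphic on $\mathcal U$.

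**Blow-up.** A nonzero polynomial cannot vanish on an open set of real data. We may thus take $v_1>0$ and $v_0>0$ arbitrarily large. For real $r>r_0$, Eq. (34) gives $\tilde v'>0$ and

$$\big[(r^k\tilde v')^2\big]'\ge r^{2k}(\tilde v^4)' .$$

Within $\mathcal U$, it follows that $\tilde v'\ge c\,(\tilde v^4-v_0^4)^{1/2}$, with $c>0$ independent of the data. For large $v_0$, the solution therefore becomes infinite at a point $r_1=r_0+O(1/v_0)$ of $\mathcal U$.

As a root of $\tau(Q)$, the function $\tilde v$ has a Puiseux expansion in $r_1-r$, and its leading exponent is negative. Inverting this expansion expresses $r$ and $\tilde v'$ as Puiseux series in $1/\tilde v$ with constant coefficients. Since $r_1\ne0$ and $\Omega(r_1)\ne0$, this contradicts the lemma with $\mathbb F=\mathbb C$. Steps of type (b) are excluded as well.

Descending to $\mathbb K_0$, we have proved the following statement.

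*For real $D\ne1$, every closed-form solution of Eq. (1) is an algebraic function of $r$.*

A nonzero algebraic function cannot decay exponentially. **The instantons in $D=2$ and $D=3$ therefore have no closed form on any interval.**

## VI. Conclusions

Each exponential order of the instanton is a finite sum of iterated integrals [Eq. (13)]. The sum over all orders converges on an interval that overlaps the Taylor disc, and the uniform representation (32) has the error bound (33). The sum itself lies outside the class of Sec. V A, although each of its terms belongs to that class. The obstruction (36) singles out $D=1$, where the elementary solution exists.

Two questions remain open. The first, raised in Ref. [1], is whether numbers such as $F$, $C$ and the action can be expressed through known constants. Section V concerns functions and does not decide this, and we have computed no new digits. The second is whether the fluctuation determinants around the instanton admit expansions with similar error bounds.

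## Appendix A: Borel Sums of the Sectors

Let $\beta=k/2$. Then $\mathcal K=\int_1^\infty e^{-tr}\rho_0(t)\,dt$, with $\rho_0=2^{1-\beta}(t^2-1)^{\beta-1}/\Gamma(\beta)$. For $n\ge1$, define densities supported on $t\ge2n+1$ by the convolutions $\eta_n=\sum_{i+j+l=n-1}\rho_i*\rho_j*\rho_l$ and

$$\rho_n(t)=\frac{\eta_n(t)}{t^2-1}+k\,(t^2-1)^{\beta-1}\int_{2n+1}^t\frac{s\,\eta_n(s)\,ds}{(s^2-1)^{\beta+1}}. \tag{A1}$$

Equation (A1) solves $(t^2-1)\rho_n-k\int_{2n+1}^ts\rho_n\,ds=\eta_n$, which is the Laplace image of Eq. (7). By induction, $\rho_n$ is positive and grows at most polynomially. Its Laplace transform is $o(\mathcal K)$, so uniqueness gives

$$u_n(r)=\int_{2n+1}^\infty e^{-tr}\rho_n(t)\,dt. \tag{A2}$$

The function $\rho_n(2n+1+\zeta)$ equals $\zeta^{(2n+1)\beta-1}$ times a function holomorphic in $\mathbb C\setminus(-\infty,-2]$. This holds for $n=0$. Convolution preserves the form because the cut plane is star-shaped. Equation (A1) preserves it because $t^2-1$ vanishes only at $\zeta=-2n$ and $\zeta=-2n-2$.

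Watson's lemma now gives an asymptotic series for $u_n$ whose Borel sum is Eq. (A2). This series solves Eq. (7) formally. Its coefficients are uniquely determined because $(2n+1)^2\ne1$, so it is the series of Ref. [1].
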